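\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=480pt,textheight=650pt,centering]{geometry}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rk}[prop]{Remark}

\newcommand{\Lb}{\boldsymbol{\Lambda}}
\newcommand{\Cb}{\boldsymbol{C}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Tay}{\mathrm{Tay}}
\newcommand{\pair}[1]{\langle #1\rangle}

\title{The $T_\phi$ semi-norm via monomials.\\
Short proofs of the product property\\ and the Gaussian integration estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The renormalisation group method of Brydges and Slade measures functions of boson and fermion fields with the $T_\phi$ semi-norm. This semi-norm is submultiplicative, and it obeys an analogue of $|\int f|\le\int|f|$ for Gaussian integrals. We give short proofs of both facts, for general weights and any number of field species. They rest on one elementary lemma: to bound a linear map, it is enough to bound it on products of finite differences of the fields. The same lemma gives the exponential, polynomial, change of norm and Laplacian estimates for the semi-norm.
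\end{abstract}

\section{Introduction}

This paper gives a simpler derivation of the norm estimates on which the renormalisation group method of Brydges and Slade is built. In \cite{BS}, they introduce an algebra $\Ncal$ of functions of boson and fermion fields, and a semi-norm $T_\phi$ on $\Ncal$ which descends from the norms of \cite{BY}. The two central results of \cite{BS} are the product property and the main integration estimate \cite[Propositions~3.7 and~3.19]{BS}. We prove both, along with the other five general estimates for the semi-norm \cite[Propositions~3.8, 3.10--3.12, 3.18]{BS}. No result of \cite{BS} is assumed. We do not revisit the convolution and factorisation identities or the expectation of the field regulator, which do not involve the semi-norm.

The semi-norm is defined by pairing Taylor coefficients with test functions. To estimate an operation, \cite{BS} computes its effect on these coefficients and then constructs its adjoint on test functions. For the product, this requires a signed shuffle formula, a check of its symmetry, and a count of shuffles. Doubling of the fields, translation, the Laplacian and fermionic integration each need a further adjoint. Shorter treatments are known for bosons alone. The product property is derived from the Leibniz rule for multilinear derivatives in \cite[Chapter~7]{BBS}, and from inequalities for injective and projective tensor norms in \cite[Appendix~A]{ABKM}. The latter is the closest to our approach.

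Our proofs never compute the coefficients of a product, or of the image of any other operation. We show once, in Lemma~\ref{lem:mon}, that a linear map can be estimated on monomials in the finite differences of the fields. A product of monomials is a monomial, and the product property follows. The fermionic expectation of a monomial is a Gram determinant, and the integration estimate follows. Factorials and signs of permutations play no role after the lemma, so fermions and multiple species cost nothing extra.

The ingredients are not new. Lemma~\ref{lem:mon} is an instance of the duality between $\ell^\infty$ bounds and $\ell^1$ decompositions that underlies the projective tensor norm \cite{Ryan}. Its first half is the symmetrisation seen in \cite[Example~3.6]{BS}. Norms of $\ell^1$ type on the coefficients of monomials are customary for fermions (see, e.g., \cite{GMR}), and so is Gram's inequality \cite{FKT,Salm}, which \cite{BS} also uses. Our contribution is to reduce all seven estimates to this one lemma.

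Sections~\ref{sec:gauss}--\ref{sec:norm} contain the definitions and statements, and Sections~\ref{sec:pf}--\ref{sec:int} contain the proofs. The two central results need only Sections~\ref{sec:mon}--\ref{sec:theta} and~\ref{sec:main}.

\section{Gaussian integration}
\label{sec:gauss}

\subsection{The algebra $\Ncal$}

The setting is that of \cite{BS}. Let $\Lambda$ be a discrete $d$-dimensional torus, and let $\Lb=\Lb_b\sqcup\Lb_f$ be a finite disjoint union of copies of $\Lambda$. The copies are grouped into \emph{species}, each contained in $\Lb_b$ or in $\Lb_f$. The species are ordered, with those in $\Lb_b$ first.

The boson field is $\phi=(\phi_u)_{u\in\Lb_b}$. It is real, except that a species $\Lambda\sqcup\bar\Lambda$ may carry a complex field with $\phi_{\bar x}=\bar\phi_x$. For such a species the derivatives are $\partial/\partial\phi_x$ and $\partial/\partial\bar\phi_x$. Fix $p=p_\Ncal\in\mathbb{N}_0\cup\{\infty\}$. The algebra $\Ncal=\Ncal(\Lb)$ is generated by anticommuting variables $(\psi_u)_{u\in\Lb_f}$ over the complex-valued $C^p$ functions of $\phi$.

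Let $\vec\Lb{}^*$ be the set of finite sequences in $\Lb$, including the empty one, whose entries are sorted by species. For $z\in\vec\Lb{}^*$ with $r_i$ entries of species $i$, let $z!=\prod_i r_i!$. We write $z=(x,y)$ for the splitting into boson and fermion entries. Each $F\in\Ncal$ is uniquely of the form
\[
 F=\sum_y\frac1{y!}F_y(\phi)\,\psi_{y_1}\psi_{y_2}\cdots,
\]
with $F_y$ antisymmetric within each species. If $x$ has $k\le p$ entries, we set $F_z=\partial^kF_y/\partial\phi_{x_1}\cdots\partial\phi_{x_k}$. The \emph{degree} of a polynomial in $\Ncal$ is its total degree in $\phi$ and $\psi$.

\subsection{The expectation and the Laplacian}
\label{sec:exp}

Let $\Lb'$ be a duplicate of some of the species of $\Lb$, with $u'$ the duplicate of $u$. Each primed species is placed directly after its original. We denote the boson field on $\Lb'$ by $\xi$, and the boson field on $\Lb\sqcup\Lb'$ by $\phi\sqcup\xi$. The homomorphism $\theta:\Ncal(\Lb)\to\Ncal(\Lb\sqcup\Lb')$ is the substitution
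\[
 \phi_u\mapsto\phi_u+\xi_{u'},\qquad \psi_u\mapsto\psi_u+\psi_{u'}.
\]
Here and below, a primed quantity is zero if $u$ has no duplicate.

The expectation $\Ex_{\Cb}=\Ex_{\Cb_b}\Ex_{\Cb_f}$ integrates out the primed fields. The factor $\Ex_{\Cb_b}$ is an ordinary Gaussian expectation over $\xi$. As in \cite{BS}, it is applied only to integrands for which the derivatives in $\phi$ of order at most $p$ may be taken under the integral. The factor $\Ex_{\Cb_f}$ is a normalised Grassmann Gaussian integral, and is linear over the algebra of all the other fields.

We need $\Ex_{\Cb_f}$ only in the \emph{conjugate fermion setting}. In this setting $\Lb_f'=\Lambda\sqcup\bar\Lambda$, its generators are written $\psi'_x,\bar\psi'_x$ for $x\in\Lambda$, and the covariance $C_f$ is a real symmetric positive-definite $\Lambda\times\Lambda$ matrix. The integral is then given by the classical rule \cite[Lemma~B.7]{Salm}
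\begin{equation}\label{e:wick}
 \Ex_{\Cb_f}\,\bar\psi'_{x_1}\psi'_{y_1}\cdots\bar\psi'_{x_n}\psi'_{y_n}
 =\det\big(C_{f;x_i,y_j}\big)_{i,j\le n},
\end{equation}
and it vanishes on products with unequal numbers of factors $\psi'$ and $\bar\psi'$.

Finally, let $\Cb$ be a matrix on $\Lb$ consisting of a symmetric block on $\Lb_b$ and an antisymmetric block on $\Lb_f$. The \emph{Laplacian} is $\Delta_{\Cb}=\sum_{u,v}\Cb_{u,v}\partial_u\partial_v$, where $\partial_u$ is $\partial/\partial\phi_u$ for $u\in\Lb_b$ and is the anti-derivation $\partial/\partial\psi_u$ for $u\in\Lb_f$.

\section{The $T_\phi$ semi-norm}
\label{sec:norm}

\subsection{Test functions and the semi-norm}

For a unit lattice vector $e$, let $\nabla^ef_u=f_{u+e}-f_u$, with the translation made within the copy of $\Lambda$ containing $u$. A multi-index $\alpha$ specifies a product $\nabla^\alpha$ of these operators. A \emph{weight} is any function $w(\alpha,u)\in[0,\infty]$ of a multi-index and a point of $\Lb$. Given $z=(z_1,\dots,z_r)$ and multi-indices $\alpha=(\alpha_1,\dots,\alpha_r)$, we put
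\[
 \nabla^\alpha=\nabla_{z_1}^{\alpha_1}\cdots\nabla_{z_r}^{\alpha_r},
 \qquad w_{\alpha,z}=\prod_{k=1}^r w(\alpha_k,z_k).
\]
A product with an infinite factor is taken to be infinite, so that an upper bound containing such a factor imposes no condition.

\begin{defn}
A \emph{test function} is a map $g:\vec\Lb{}^*\to\mathbb{C}$ which vanishes on sequences with more than $p$ boson entries. Its norm $\|g\|_\Phi=\|g\|_{\Phi(w)}$ is the least $c\in[0,\infty]$ such that $|\nabla^\alpha g_z|\le c\,w_{\alpha,z}$ for all $\alpha,z$. For $F\in\Ncal$,
\begin{equation}\label{e:T}
 \|F\|_{T_\phi}=\|F\|_{T_\phi(w)}
 =\sup_{\|g\|_\Phi\le1}\Big|\sum_{z}\frac1{z!}F_z(\phi)\,g_z\Big|.
\end{equation}
\end{defn}

For $p=\infty$, the right-hand side of \eqref{e:T} is understood as the increasing limit of its values for finite $p$. The norms $\|\phi\|_\Phi$ and $\|\Cb\|_\Phi$ are defined by regarding $\phi$ and $\Cb$ as functions supported on sequences of length one and two, respectively.

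\subsection{Properties of the semi-norm}

The first of the two central results is the product property.

\begin{prop}\label{prop:prod}
The inequality $\|FG\|_{T_\phi}\le\|F\|_{T_\phi}\|G\|_{T_\phi}$ holds for all $F,G\in\Ncal$.
\end{prop}

Weights $w$ on $\Lb$ and $w'$ on $\Lb'$ combine to a weight $w\sqcup w'$ on $\Lb\sqcup\Lb'$. They also give the weight $(w+w')(\alpha,u)=w(\alpha,u)+w'(\alpha,u')$ on $\Lb$.

\begin{prop}\label{prop:theta}
Every $F\in\Ncal(\Lb)$ obeys $\|\theta F\|_{T_{\phi\sqcup\xi}(w\sqcup w')}\le\|F\|_{T_{\phi+\xi}(w+w')}$.
\end{prop}

In the next statement, $e^{-F}$ is the finite sum $e^{-F_\varnothing}\sum_n(F_\varnothing-F)^n/n!$.

\begin{prop}\label{prop:exp}
Every $F\in\Ncal$ obeys $\|e^{-F}\|_{T_\phi}\le\exp\big(\|F\|_{T_\phi}-2\,\mathrm{Re}\,F_\varnothing(\phi)\big)$.
\end{prop}

\begin{prop}\label{prop:poly}
A polynomial $F$ of degree at most $A\le p$ obeys $\|F\|_{T_\phi}\le(1+\|\phi\|_\Phi)^A\|F\|_{T_0}$.
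\end{prop}

Let $\tilde w$ be a second weight on $\Lb$, with norms $\tilde\Phi$ and $\tilde T_\phi$. Let $\gamma_n$ be the supremum of $\|g\|_\Phi$ over all $g$ with $\|g\|_{\tilde\Phi}\le1$ that are supported on sequences of a single length $r\ge n$. The following proposition slightly improves \cite[Proposition~3.11]{BS}, where $\gamma_{A+1}$ is replaced by $\rho^{(A+1)}=2\gamma_{A+1}$ and both exponents are $A+1$.

\begin{prop}\label{prop:change}
For $F\in\Ncal$ and an integer $0\le A<p$,
\[
 \|F\|_{\tilde T_\phi}\le(1+\|\phi\|_{\tilde\Phi})^{A}\|F\|_{\tilde T_0}
 +\gamma_{A+1}(1+\|\phi\|_{\tilde\Phi})^{A+1}\sup_{0\le t\le1}\|F\|_{T_{t\phi}}.
\]
\end{prop}

\subsection{Estimates for Gaussian integrals}

The second central result is the integration estimate. In its statement, $w'$ takes the same values on the two halves of $\Lb'_f=\Lambda\sqcup\bar\Lambda$, and $C_f$ is regarded as a test function supported on $\Lambda\times\Lambda$.

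\begin{prop}\label{prop:main}
Consider the conjugate fermion setting, with $\|C_f\|_{\Phi(w')}\le1$. For $F\in\Ncal(\Lb\sqcup\Lb')$ and a complex-valued function $h$ of $\xi$,
\begin{equation}\label{e:main}
 \|\Ex_{\Cb}\,hF\|_{T_\phi(w)}
 \le\Ex_{\Cb_b}\big[\,|h(\xi)|\,\|F\|_{T_{\phi\sqcup\xi}(w\sqcup w')}\big].
\end{equation}
In particular, for $F\in\Ncal(\Lb)$,
\begin{equation}\label{e:main2}
 \|\Ex_{\Cb}\theta F\|_{T_\phi(w)}
 \le\Ex_{\Cb_b}\|\theta F\|_{T_{\phi\sqcup\xi}(w\sqcup w')}
 \le\Ex_{\Cb_b}\|F\|_{T_{\phi+\xi}(w+w')}.
\end{equation}
\end{prop}

\begin{rk}
The positivity of $C_f$ and the agreement of the weights on $\Lambda$ and $\bar\Lambda$ are implicit in \cite[Proposition~3.19]{BS}, and are used in its proof. Neither can simply be omitted. For the first, take a two-point torus and $C_f=\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$, with $w'=1$ for $\alpha=0$ and $w'=\infty$ otherwise. Then $\bar\psi'_1\psi'_1\bar\psi'_2\psi'_2$ has semi-norm at most $1$ and expectation $-2$. For the second, take $F=\bar\psi'_x\psi'_x$ and let the weights on $\bar\Lambda$ tend to zero.
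\end{rk}

\begin{prop}\label{prop:lap}
A polynomial $F$ of degree at most $A\le p$ obeys
\[
 \|\Delta_{\Cb}F\|_{T_\phi}\le A(A-1)\|\Cb\|_\Phi\|F\|_{T_\phi},
 \qquad
 \|e^{t\Delta_{\Cb}}F\|_{T_\phi}\le e^{|t|A(A-1)\|\Cb\|_\Phi}\|F\|_{T_\phi}.
\]
\end{prop}

\section{Semi-norm estimates}
\label{sec:pf}

In this section, we prove Propositions~\ref{prop:prod}--\ref{prop:change}. Both sides of each inequality in Section~\ref{sec:norm} are non-decreasing in $p$, so the case $p=\infty$ follows from the finite case by taking a limit. From now on we assume that $p<\infty$, and that the quantities on the right-hand side of the inequality being proved are finite.

\subsection{Monomials}
\label{sec:mon}

Let $\Hcal=\Hcal(\Lb)$ be the finite-dimensional algebra with generators $(\eta_u)_{u\in\Lb}$, in which the boson generators are central, the fermion generators anticommute, and every product of more than $p$ boson generators is zero. We write $\eta^z=\eta_{z_1}\cdots\eta_{z_r}$. Each $P\in\Hcal$ has a unique expansion
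\begin{equation}\label{e:expansion}
 P=\sum_z\frac1{z!}P_z\eta^z
\end{equation}
over sequences with at most $p$ boson entries, with $P_z$ symmetric within each boson species and antisymmetric within each fermion species. We define
\[
 \pair{P,g}=\sum_z\frac1{z!}P_zg_z,\qquad
 \|P\|=\|P\|_w=\sup_{\|g\|_{\Phi(w)}\le1}|\pair{P,g}|.
\]
The Taylor polynomial $\Tay_\phi F=\sum_zF_z(\phi)\eta^z/z!$ defines an algebra homomorphism $\Ncal\to\Hcal$, since Taylor polynomials multiply up to truncation. Definition \eqref{e:T} says that
\begin{equation}\label{e:tay}
 \|F\|_{T_\phi}=\|\Tay_\phi F\|.
\end{equation}

A \emph{monomial} is a product
\[
 M=D_1\cdots D_r,\qquad D_k=\nabla^{\alpha_k}\eta_{u_k},\qquad w(\alpha_k,u_k)<\infty,
\]
with $r\ge0$ and with the factors in any order. It is considered together with its list of factors, and its weight is $w(M)=\prod_kw(\alpha_k,u_k)$. Reordering the factors preserves the weight and changes $M$ at most by a sign.

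\begin{lemma}\label{lem:mon}
\textup{(i)} Every monomial obeys $\|M\|_w\le w(M)$.

\noindent\textup{(ii)} Let $L$ be a linear map from $\Hcal$ to an algebra of the same kind with weight $\tilde w$, and let $0\le c<\infty$. If $\|LM\|_{\tilde w}\le c\,w(M)$ for all monomials $M$, then $\|LP\|_{\tilde w}\le c\,\|P\|_w$ for all $P\in\Hcal$.
\end{lemma}

\begin{proof}
(i) After reordering, $M=\nabla^\alpha\eta^z$ with $z\in\vec\Lb{}^*$. Let $\sigma$ range over the $z!$ permutations of the entries of $z$ within species, and let $\epsilon_\sigma$ be the sign of $\sigma$ on the fermion entries. The expansion \eqref{e:expansion} of $\eta^z$ is $\frac1{z!}\sum_\sigma\epsilon_\sigma\eta^{\sigma z}$, so $\pair{\eta^z,g}=\frac1{z!}\sum_\sigma\epsilon_\sigma g_{\sigma z}$. Application of $\nabla^\alpha$ gives
\[
 \pair{M,g}=\frac1{z!}\sum_\sigma\epsilon_\sigma(\nabla^{\sigma\alpha}g)_{\sigma z}.
\]
If $\|g\|_{\Phi(w)}\le1$, this is an average of numbers of modulus at most $w_{\sigma\alpha,\sigma z}=w(M)$.

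(ii) Given $\|\tilde g\|_{\Phi(\tilde w)}\le1$, define a test function by $g_z=\pair{L\eta^z,\tilde g}$. By linearity,
\[
 \pair{LP,\tilde g}=\pair{P,g},\qquad
 \nabla^\alpha g_z=\pair{L(\nabla^\alpha\eta^z),\tilde g}.
\]
The second identity and the hypothesis give $\|g\|_{\Phi(w)}\le c$. The first then gives $|\pair{LP,\tilde g}|\le c\|P\|_w$.
\end{proof}

\subsection{The product property}

\begin{proof}[Proof of Proposition~\ref{prop:prod}]
Let $P=\Tay_\phi F$ and $Q=\Tay_\phi G$. A product of monomials is a monomial, so $\|MM'\|\le w(M)w(M')$ by Lemma~\ref{lem:mon}(i). Part (ii), applied to left multiplication by $M$, gives $\|MQ\|\le w(M)\|Q\|$. Part (ii), applied to right multiplication by $Q$, then gives
\begin{equation}\label{e:prod}
 \|PQ\|\le\|P\|\,\|Q\|.
\end{equation}
Since $PQ=\Tay_\phi(FG)$, the proposition follows from \eqref{e:tay}.
\end{proof}

The argument proves \eqref{e:prod} for arbitrary $P,Q\in\Hcal$, and we use it in this form below.

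\subsection{The map $\theta$}
\label{sec:theta}

\begin{proof}[Proof of Proposition~\ref{prop:theta}]
Let $\Theta:\Hcal(\Lb)\to\Hcal(\Lb\sqcup\Lb')$ be the homomorphism with $\Theta\eta_u=\eta_u+\eta_{u'}$. By the chain rule, $\Tay_{\phi\sqcup\xi}\,\theta F=\Theta\,\Tay_{\phi+\xi}F$. By Lemma~\ref{lem:mon}(i),
\[
 \|\Theta\nabla^\alpha\eta_u\|_{w\sqcup w'}
 =\|\nabla^\alpha\eta_u+\nabla^\alpha\eta_{u'}\|_{w\sqcup w'}
 \le(w+w')(\alpha,u).
\]
Hence $\|\Theta M\|_{w\sqcup w'}\le(w+w')(M)$ for every monomial, by \eqref{e:prod}, and Lemma~\ref{lem:mon}(ii) applies with $c=1$.
\end{proof}

\subsection{The exponential}

Let $P_{[r]}$ denote the part of $P\in\Hcal$ of total degree $r$, and define $P_{[\le r]}$ and $P_{[>r]}$ similarly. The restrictions of a test function to sequences of different lengths can be chosen independently within the unit ball, and can be multiplied by independent phases. Therefore
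\begin{equation}\label{e:add}
 \|P\|=\sum_{r\ge0}\|P_{[r]}\|.
\end{equation}
The next proof splits off the constant term, as is done for bosons in \cite[Chapter~7]{BBS}.

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
Write $\Tay_\phi F=c+N$ with $c=F_\varnothing(\phi)$. Then $N$ is nilpotent and $\Tay_\phi e^{-F}=e^{-c}e^{-N}$. By \eqref{e:add}, $\|N\|=\|F\|_{T_\phi}-|c|$. Thus, by \eqref{e:prod},
\[
 \|e^{-F}\|_{T_\phi}\le e^{-\mathrm{Re}\,c}\,e^{\|N\|}
 =e^{\|F\|_{T_\phi}-\mathrm{Re}\,c-|c|}
 \le e^{\|F\|_{T_\phi}-2\,\mathrm{Re}\,c}.\qedhere
\]
\end{proof}

\subsection{Polynomials and change of norm}

The truncation in $\Hcal$ does not affect elements of degree at most $p$, so we may differentiate and translate these as ordinary polynomials. Let $\partial_\phi=\sum_{u\in\Lb_b}\phi_u\,\partial/\partial\eta_u$. Then $e^{\partial_\phi}$ replaces each boson generator $\eta_u$ by $\eta_u+\phi_u$.

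\begin{lemma}\label{lem:shift}
If $P\in\Hcal$ has degree at most $A\le p$, then
\[
 \|\partial_\phi P\|\le A\|\phi\|_\Phi\|P\|,\qquad
 \|e^{\partial_\phi}P\|\le(1+\|\phi\|_\Phi)^A\|P\|.
\]
\end{lemma}

\begin{proof}
Let $M=D_1\cdots D_r$ with $r\le A$. The scalar $c_k=\partial_\phi D_k$ equals $\nabla^{\alpha_k}\phi_{u_k}$ for a boson factor and $0$ for a fermion factor, so $|c_k|\le\|\phi\|_\Phi\,w(D_k)$. We have
\[
 \partial_\phi M=\sum_kc_k\prod_{j\ne k}D_j,\qquad
 e^{\partial_\phi}M=\prod_k(D_k+c_k).
\]
By Lemma~\ref{lem:mon}(i) and \eqref{e:prod}, these have semi-norms at most $A\|\phi\|_\Phi\,w(M)$ and $(1+\|\phi\|_\Phi)^Aw(M)$. Now apply Lemma~\ref{lem:mon}(ii) to the maps $P\mapsto\partial_\phi P_{[\le A]}$ and $P\mapsto e^{\partial_\phi}P_{[\le A]}$, which vanish on monomials with $r>A$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poly}]
For such a polynomial, $\Tay_\phi F=e^{\partial_\phi}\Tay_0F$, and Lemma~\ref{lem:shift} gives the result.
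\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:change}]
Let $a=\|\phi\|_{\tilde\Phi}$, $P(t)=\Tay_{t\phi}F$, and $K=\gamma_{A+1}\sup_t\|F\|_{T_{t\phi}}$. The definition of $\gamma_{A+1}$ gives $\|P(t)_{[r]}\|_{\tilde w}\le\gamma_{A+1}\|P(t)_{[r]}\|_w$ for $r>A$. Hence, by \eqref{e:add},
\[
 \|P(t)_{[A+1]}\|_{\tilde w}\le\|P(t)_{[>A]}\|_{\tilde w}\le K.
\]
Set $Q(t)=e^{(1-t)\partial_\phi}P(t)_{[\le A]}$. The chain rule gives $\frac{d}{dt}P(t)_{[r]}=\partial_\phi P(t)_{[r+1]}$ for $r\le A$, so all terms but one cancel in the derivative of $Q$:
\[
 Q'(t)=e^{(1-t)\partial_\phi}\,\partial_\phi P(t)_{[A+1]}.
\]
By Lemma~\ref{lem:shift},
\[
 \|Q(0)\|_{\tilde w}\le(1+a)^A\|F\|_{\tilde T_0},\qquad
 \|Q'(t)\|_{\tilde w}\le(A+1)\,a\,\big(1+(1-t)a\big)^AK.
\]
Since $P(1)=Q(0)+\int_0^1Q'(t)\,dt+P(1)_{[>A]}$, we conclude that
\[
 \|F\|_{\tilde T_\phi}\le(1+a)^A\|F\|_{\tilde T_0}+\big((1+a)^{A+1}-1\big)K+K.\qedhere
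\]
\end{proof}

\section{Integration estimates}
\label{sec:int}

In this section, we prove Propositions~\ref{prop:main} and~\ref{prop:lap}.

\subsection{The Gaussian expectation}
\label{sec:main}

We include the classical proof of Gram's inequality, so that the argument is complete.

\begin{lemma}\label{lem:gram}
Vectors $f_1,\dots,f_n,g_1,\dots,g_n$ in a real inner product space obey $|\det\big((f_i,g_j)\big)_{i,j}|\le\prod_i|f_i|\,|g_i|$.
\end{lemma}

\begin{proof}
Orthogonalise each family by the Gram--Schmidt procedure, without normalising. This preserves the determinant and increases no length. If a vector is now zero, so is the determinant. Otherwise we may rescale to make both families orthonormal. The matrix is then a contraction by Bessel's inequality, so its determinant has modulus at most $1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $J:\Hcal(\Lb\sqcup\Lb')\to\Hcal(\Lb)$ be the linear map which sets the primed boson generators to zero and applies $\Ex_{\Cb_f}$ to the primed fermion generators. We claim that
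\begin{equation}\label{e:J}
 \|JP\|_w\le\|P\|_{w\sqcup w'}.
\end{equation}
By Lemma~\ref{lem:mon}(ii), it suffices to show that $\|JM\|_w\le(w\sqcup w')(M)$ for monomials $M$. We have $JM=0$ unless, up to reordering,
\[
 M=M_0\,\bar D_1D_1\cdots\bar D_nD_n,
\]
where $M_0$ is an unprimed monomial, each $\bar D_i$ is a finite difference of $\bar\psi'$, and each $D_i$ is a finite difference of $\psi'$.

Write $\bar D_i=\sum_xf_{i,x}\bar\psi'_x$ and $D_i=\sum_xg_{i,x}\psi'_x$, and give $\mathbb{R}^\Lambda$ the inner product $(f,g)=\sum_{x,y}f_xC_{f;x,y}g_y$. By \eqref{e:wick} and multilinearity,
\[
 JM=M_0\det\big((f_i,g_j)\big)_{i,j}.
\]
If $\bar D_i=\nabla^\alpha\bar\psi'_x$, then the hypothesis $\|C_f\|_{\Phi(w')}\le1$ gives
\[
 |f_i|^2=\nabla_x^\alpha\nabla_y^\alpha C_{f;x,y}\big|_{y=x}\le w'(\bar D_i)^2,
\]
and likewise $|g_i|\le w'(D_i)$. Lemmas~\ref{lem:mon}(i) and~\ref{lem:gram} now give
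\[
 \|JM\|_w\le w(M_0)\prod_iw'(\bar D_i)\,w'(D_i)=(w\sqcup w')(M),
\]
which proves \eqref{e:J}.

Setting the primed boson generators to zero in $\Tay_{\phi\sqcup\xi}F$ leaves the Taylor polynomial in $\phi$ at fixed $\xi$. Differentiation under the integral therefore gives
\[
 \Tay_\phi\,\Ex_{\Cb}\,hF=\Ex_{\Cb_b}\big[h(\xi)\,J\,\Tay_{\phi\sqcup\xi}F\big].
\]
We pair this identity with a test function in the unit ball, take the absolute value inside the expectation, and use \eqref{e:J}. This proves \eqref{e:main}. The case $h=1$ and Proposition~\ref{prop:theta} give \eqref{e:main2}.
\end{proof}

\subsection{The Laplacian}

\begin{proof}[Proof of Proposition~\ref{prop:lap}]
Let $\Delta_{\Cb}$ act on elements of $\Hcal$ of degree at most $A$ by differentiation in $\eta$. Then $\Tay_\phi\Delta_{\Cb}F=\Delta_{\Cb}\Tay_\phi F$. For a monomial with $r\le A$ factors, the Leibniz rule gives
\[
 \Delta_{\Cb}(D_1\cdots D_r)
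 =\sum_{i\ne j}\pm\big(\nabla_{u_i}^{\alpha_i}\nabla_{u_j}^{\alpha_j}\Cb_{u_i,u_j}\big)\prod_{k\ne i,j}D_k.
\]
Each coefficient has modulus at most $\|\Cb\|_\Phi\,w(D_i)w(D_j)$; the order of the species of $u_i,u_j$ is immaterial because $|\nabla_{u_i}^{\alpha_i}\nabla_{u_j}^{\alpha_j}\Cb_{u_i,u_j}|$ is symmetric in $i,j$. By Lemma~\ref{lem:mon}(i), $\|\Delta_{\Cb}M\|\le A(A-1)\|\Cb\|_\Phi\,w(M)$. Lemma~\ref{lem:mon}(ii), applied to $P\mapsto\Delta_{\Cb}P_{[\le A]}$, gives the first inequality. Since $\Delta_{\Cb}$ does not raise the degree, the second follows by summing the exponential series.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ABKM}
S.~Adams, S.~Buchholz, R.~Koteck\'y and S.~M\"uller.
Cauchy--Born rule from microscopic models with non-convex potentials.
arXiv:1910.13564.

\bibitem{BBS}
R.~Bauerschmidt, D.C.~Brydges and G.~Slade.
\emph{Introduction to a Renormalisation Group Method}.
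Lecture Notes in Mathematics 2242, Springer, 2019. arXiv:1907.05474.

\bibitem{BS}
D.C.~Brydges and G.~Slade.
A renormalisation group method. I. Gaussian integration and normed algebras.
\emph{J. Stat. Phys.} 159:421--460, 2015. arXiv:1403.7244.

\bibitem{BY}
D.~Brydges and H.-T.~Yau.
Grad $\phi$ perturbations of massless Gaussian fields.
\emph{Commun. Math. Phys.} 129:351--392, 1990.

\bibitem{FKT}
J.~Feldman, H.~Kn\"orrer and E.~Trubowitz.
\emph{Fermionic Functional Integrals and the Renormalization Group}.
CRM Monograph Series 16, American Mathematical Society, 2002.

\bibitem{GMR}
A.~Giuliani, V.~Mastropietro and S.~Rychkov.
Gentle introduction to rigorous Renormalization Group: a worked fermionic example.
arXiv:2008.04361.

\bibitem{Ryan}
R.A.~Ryan.
\emph{Introduction to Tensor Products of Banach Spaces}.
Springer, 2002.

\bibitem{Salm}
M.~Salmhofer.
\emph{Renormalization: An Introduction}.
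Springer, 1999.

\end{thebibliography}

\end{document}
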